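\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title[Strong approximations]{A short proof of the strong approximation
theorem for nonconventional sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short self-contained proof of Kifer's strong invariance principle for
the sums $\sum_{n\leq t}F(X(n),X(2n),\dots,X(\ell n))$. Rounding the process $X$
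to finitely many values lets us obtain a martingale approximation and its
conditional covariances directly from the definition of mixing. We then add a
small Gaussian noise to block sums of the martingale and couple them so that they
eventually coincide with noisy Brownian increments. No invariance principle is
used as an input, and the decay assumptions are weaker than the original ones.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the almost sure Gaussian approximation of
\begin{equation}\label{xi}
\Xi(t)=\sum_{1\leq n\leq t}\big(F(X(n),X(2n),\dots,X(\ell n))-\bar F\big).
\end{equation}
Here $X$ is a weakly dependent vector process with one-dimensional distribution
$\mu$, the function $F$ is locally H\"older and grows at most polynomially, and
$\bar F=\int F\,d\mu^{\otimes\ell}$. Following \cite{Fu}, such sums are called
nonconventional. They arise in counting multiple returns of a Markov chain or a
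dynamical system to a given set.

Kifer and Varadhan \cite{KV} split $\Xi$ into $\ell$ components and proved a
functional central limit theorem. Kifer approximated each component by a Brownian
motion in \cite{Ki1}. In \cite{Ki2} he approximated $\Xi$ itself by a Gaussian
process with the error $t^{\frac12-\gamma}$, and deduced a law of the iterated
logarithm and an almost sure central limit theorem. His proof of the approximation,
the only one known to us, has four inputs: the conditional expectation estimates of
\cite{KV}, which rest on a multidimensional Kolmogorov continuity theorem; the big
and small blocks and the almost sure variance estimates of \cite{Ki1}; an induction
computing the covariances; and Zhang's strong invariance principle for vector
martingales \cite{Zh}.

We prove the approximation theorem of \cite{Ki2} without these inputs, by means of
two observations. First, when the mixing rate is $O(n^{-2})$ it suffices to round
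$X$ to a single finite grid. This one device gives both the martingale
approximation (Section \ref{sec3}) and the covariances (Section \ref{sec4}).
Second, once a small noise is added to block sums, one application of Lindeberg's
method compares their whole tail sequence with a Gaussian one in total variation.
The two sequences can then be made eventually equal (Section \ref{sec5}). Degenerate
covariance matrices need no separate treatment. The only nonelementary tools
we quote are the Doob and Burkholder inequalities and the existence of regular
conditional distributions.

Several ideas are borrowed. The decomposition of $F$, the alignment of the
components in time, the limiting covariances and the use of a weighted supremum in
Lemma \ref{lem-mix} come from \cite{KV}. Martingale approximation goes back to
Gordin \cite{Gor}, and bounds of the form given in Lemma \ref{lem-mix} to McLeish
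\cite{Mc}. Gaussian smoothing combined with Lindeberg's method is familiar from
Yurinskii's coupling; see \cite[Ch.~10]{Po} and, for martingales, \cite{CMU}.
Blockwise coupling is the method of Berkes and Philipp \cite{BP}, and auxiliary
noise is added to blocks in \cite{Gou}. The conclusion of Section \ref{sec5} is of
the same kind as the theorems of Eberlein \cite{Eb} and Zhang \cite{Zh}.
Lemma \ref{lem-couple} is due to Goldstein \cite{Gol}; we include its proof.

\section{Preliminaries and main results}\label{sec2}

We work in the setting of \cite{Ki2}. A probability space $(\Omega,\cF,P)$ carries
an $\bbR^\wp$-valued process $X(n)$, $n\geq0$, and $\sigma$-algebras
$\cF_{kl}\subset\cF$, $-\infty\leq k\leq l\leq\infty$, which increase with the
interval $[k,l]$. Each $X(n)$ has distribution $\mu$, and the distribution of
$(X(n),X(n'))$ depends only on $n-n'$. No other stationarity is assumed. Write
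$E_a=E(\,\cdot\,|\cF_{-\infty,a})$ and define
\begin{align*}
\varpi_{q,p}(n)&=\sup\big\{\|E_ag-Eg\|_p:\ a\geq0,\ g\text{ is }
\cF_{a+n,\infty}\text{-measurable},\ \|g\|_q\leq1\big\},\\
\beta_q(n)&=\sup_{k\geq0}\|X(k)-E(X(k)|\cF_{k-n,k+n})\|_q .
\end{align*}
The function $F:\bbR^{\wp\ell}\to\bbR$ satisfies, for some $K,\iota>0$ and
$\kappa\in(0,1]$,
\begin{equation}\label{holder}
|F(x)|\leq K(1+|x|)^\iota,\qquad
|F(x)-F(y)|\leq K(1+|x|+|y|)^\iota|x-y|^\kappa .
\end{equation}
Up to the value of $K$, these are conditions (2.5) and (2.6) of \cite{Ki2}.

\begin{assumption}\label{ass}
Let $d=(\ell-1)\wp$. There are $p,q\geq1$ and $\delta,m>0$ with
$\delta<\kappa-d/p$ such that
\begin{equation}\label{decay}
\sup_{n\geq1}n^2\big(\varpi_{q,p}(n)+\beta_q^\delta(n)\big)<\infty,
\end{equation}
\begin{equation}\label{moments}
\|X(0)\|_m+\|X(0)\|_{2q(\iota+2)}<\infty,\qquad
\frac1{2+\delta}\geq\frac1p+\frac{\iota+2}m+\frac\delta q .
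\end{equation}
\end{assumption}

Assumption 2.1 of \cite{Ki2} is the same except that, in place of \eqref{decay},
it requires $\sum n\varpi_{q,p}(n)<\infty$ and
$\sum n^{16/\delta}\beta_q^\delta(n)<\infty$. These conditions imply
\eqref{decay}, because $\varpi_{q,p}$ is nonincreasing and $\delta<1$.

Following \cite{KV}, put
$\bar F_i(x_1,\dots,x_i)=\int F\,d\mu(x_{i+1})\cdots d\mu(x_\ell)$ and
$F_i=\bar F_i-\bar F_{i-1}$. Then $F-\bar F=F_1+\dots+F_\ell$, each $F_i$
satisfies \eqref{holder} with another $K$, and
\begin{equation}\label{center}
\int F_i(x_1,\dots,x_i)\,d\mu(x_i)=0\quad\text{for all }x_1,\dots,x_{i-1}.
\end{equation}
We index each summand by the latest time it involves. Thus for $n\geq1$ we define
$\xi(n)=(\xi_1(n),\dots,\xi_\ell(n))$ by
\[
\xi_i(n)=F_i\big(X(n/i),X(2n/i),\dots,X(n)\big)\ \text{ if } i\mid n,
\qquad \xi_i(n)=0\ \text{ otherwise},
\]
so that
\begin{equation}\label{psi}
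\Xi(t)=\sum_{i=1}^\ell\Psi_i(it),\quad\text{where}\quad
\Psi(t)=\sum_{1\leq n\leq t}\xi(n).
\end{equation}
The notation $Z(t)\ll a(t)$ means that $\limsup_{t\to\infty}|Z(t)|/a(t)<\infty$.

\begin{theorem}\label{main}
Under Assumption \ref{ass} there are $\gamma>0$, a nonnegative definite matrix $D$
and, on an extension of $(\Omega,\cF,P)$, an $\ell$-dimensional Brownian motion
$G$ with $EG_i(t)G_j(t')=D_{ij}\min(t,t')$, such that
\begin{equation}\label{vector}
\Psi(t)-G(t)\ll t^{\frac12-\gamma}\quad\text{a.s.}
\end{equation}
Consequently, the Gaussian process $Q(t)=\sum_{j=1}^\ell G_j(jt)$ satisfies
\begin{equation}\label{scalar}
\Xi(t)-Q(t)\ll t^{\frac12-\gamma}\quad\text{a.s.}
\end{equation}
\end{theorem}

This contains Theorem 2.2 and Proposition 3.3 of \cite{Ki2}.

\begin{remark}
The increments of $Q$ can be dependent, as was noticed in \cite{KV}. For $\ell=2$
we have $EQ(1)(Q(2)-Q(1))=D_{12}$. If $F=x_1+x_2$ and the $X(n)$ are independent
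symmetric signs, then Proposition \ref{prop-cov} below gives $D_{12}=1/2$.
\end{remark}

Throughout the proof we put
\[
s=2+\delta\in(2,3),\qquad \lambda=\frac{2\kappa}{\kappa+d/p}\in(1,2],
\qquad w(x)=1+|x|.
\]
Constants $C$ depend only on $F$, the process and the parameters in the
assumptions. By \eqref{holder} and \eqref{moments}, $\|\xi(n)\|_s\leq C$.

\section{Martingale approximation}\label{sec3}

For an integer $r\geq1$ let $R=r^{\lambda/\kappa}$. The choice of $\lambda$ gives
\begin{equation}\label{balance}
R^{-\kappa}=r^{-2}R^{d/p}=r^{-\lambda}.
\end{equation}
Define $\pi_r:\bbR^\wp\to\bbR^\wp$ as follows. If $|x|>R$ then $\pi_r(x)=0$.
Otherwise $\pi_r$ rounds each coordinate of $x$ towards zero to a multiple of
$1/R$. Set
\[
\tilde X_r(n)=E(X(n)|\cF_{n-r,n+r}),\qquad X_r(n)=\pi_r(\tilde X_r(n)).
\]
Then $X_r(n)$ is $\cF_{n-r,n+r}$-measurable, takes at most $(3R^2)^\wp$ values,
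and satisfies $|X_r(n)|\leq\min(R,|\tilde X_r(n)|)$.

\begin{lemma}\label{lem-round}
For all $i\leq\ell$ and $n_1,\dots,n_i\geq0$,
\begin{equation}\label{round}
\|F_i(X(n_1),\dots,X(n_i))-F_i(X_r(n_1),\dots,X_r(n_i))\|_s\leq Cr^{-\lambda}.
\end{equation}
The bound persists if the pairs $(X(n_k),X_r(n_k))$ are divided into groups and
different groups are evaluated at independent copies of the sample point $\omega$.
\end{lemma}

\begin{proof}
For $x,y\in\bbR^{\wp i}$ let $\hat y=(\pi_r(y_1),\dots,\pi_r(y_i))$. By
\eqref{holder},
\begin{align*}
|F_i(x)-F_i(y)|&\leq C(w(x)+w(y))^{\iota+1}|x-y|^\delta,\\
|F_i(y)-F_i(\hat y)|&\leq Cw(y)^{\iota+1}R^{-\kappa}.
\end{align*}
For the second bound use the H\"older condition when $|y|\leq R$, and the growth
condition together with $w(y)\geq R^\kappa$ when $|y|>R$. Substitute $x_k=X(n_k)$
and $y_k=\tilde X_r(n_k)$, which are bounded in $L^m$. Since
$1/s\geq(\iota+1)/m+\delta/q$, H\"older's inequality bounds the left side of
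\eqref{round} by $C(\beta_q^\delta(r)+R^{-\kappa})\leq Cr^{-\lambda}$. Only the
norms $\|x_k\|_m$, $\|y_k\|_m$ and $\|x_k-y_k\|_q$ enter this estimate, which
proves the last assertion.
\end{proof}

\begin{lemma}\label{lem-mix}
For integers $a\geq0$ and $n\geq1$,
\begin{align}
\|\xi(n)-E_a\xi(n)\|_s&\leq C(1+a-n)^{-\lambda}\quad\text{if }n\leq a,\label{mix1}\\
\|E_a\xi(n)\|_s&\leq C(1+n-a)^{-\lambda}\quad\text{if }n\geq a.\label{mix2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $|n-a|\geq3\ell$. Consider a coordinate $\xi_i(n)$ with
$i\mid n$. If $n<a$, replacing $X$ by $X_{a-n}$ makes it
$\cF_{-\infty,a}$-measurable, so \eqref{mix1} follows from \eqref{round}.

If $n>a$, let $r=[(n-a)/(3\ell)]$ and $b=n-2r\geq a$, and put
\[
U=(X_r(n/i),\dots,X_r(n-n/i)),\qquad V=X_r(n).
\]
By \eqref{round} it suffices to show that $\|E_bF_i(U,V)\|_s\leq Cr^{-\lambda}$.
The variable $V$ is $\cF_{b+r,\infty}$-measurable. Since $n/i\geq3r$, the vector
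$U$ is $\cF_{-\infty,b}$-measurable. It takes finitely many values, all in the
lattice $\Lambda=R^{-1}\bbZ^{(i-1)\wp}$ (a single point if $i=1$). Hence
\[
E_bF_i(U,V)=g(U)+h(U),\quad\text{where}\quad
g(z)=EF_i(z,V),\quad h(z)=E_bF_i(z,V)-g(z).
\]

Apply \eqref{round} with the last argument evaluated at an independent copy of
$\omega$, and integrate this copy out. The first term vanishes by \eqref{center}
and the second becomes $g(U)$. Thus $\|g(U)\|_s\leq Cr^{-\lambda}$ by Jensen's
inequality.

Next, $\|h(z)\|_p\leq\varpi_{q,p}(r)\|F_i(z,V)\|_q\leq Cr^{-2}w(z)^\iota$.
Let $h^*=\sup_{z\in\Lambda}|h(z)|/w(z)^{\iota+1}$. A unit cube contains at most
$CR^d$ points of $\Lambda$, and $p>d$. So, by \eqref{balance},
\[
\|h^*\|_p\leq Cr^{-2}\Big(\sum_{z\in\Lambda}w(z)^{-p}\Big)^{1/p}
\leq Cr^{-2}R^{d/p}=Cr^{-\lambda},
\]
with the usual reading if $p=\infty$. Finally,
$\|h(U)\|_s\leq\|w(U)\|_m^{\iota+1}\|h^*\|_p\leq Cr^{-\lambda}$ by
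\eqref{moments}.
\end{proof}

Since $\lambda>1$, Lemma \ref{lem-mix} shows that the series
\[
M(a)=\sum_{n=1}^\infty E_a\xi(n),\qquad a=0,1,\dots,
\]
converges in $L^s$. It defines a martingale with respect to $\cF_{-\infty,a}$, and
\begin{equation}\label{close}
\|M(a)-\Psi(a)\|_s\leq\sum_{n\leq a}\|\xi(n)-E_a\xi(n)\|_s
+\sum_{n>a}\|E_a\xi(n)\|_s\leq C.
\end{equation}
In particular, the differences of $M$ are bounded in $L^s$. For martingale
differences $d_k$ and $s\geq2$, the Doob and Burkholder inequalities
\cite[Ch.~2]{HH} bound the $L^s$ norm of $\max_{k\leq L}|d_1+\dots+d_k|$ by
$C(\sum_{k\leq L}\|d_k\|_s^2)^{1/2}$. Hence
\begin{equation}\label{max}
\big\|\max_{0\leq k\leq L}|M(a+k)-M(a)|\big\|_s\leq C\sqrt L .
\end{equation}

\section{Covariances}\label{sec4}

The product $\xi_i(n)\xi_j(n+v)$ involves values of $X$ from the remote past,
which conditioning does not average out. We therefore need a law of large numbers
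for such products.

\begin{lemma}\label{lem-lln}
There are $\ve\in(0,\frac12]$ and numbers $c_{ij}(v)$, $v\in\bbZ$, such that for
all integers $L\geq1$, $a\geq L^2$ and $|v|\leq L^{1/4}$,
\begin{equation}\label{lln}
\Big\|\sum_{a<n\leq a+L}\xi_i(n)\xi_j(n+v)-Lc_{ij}(v)\Big\|_1\leq CL^{1-\ve}.
\end{equation}
\end{lemma}

\begin{proof}
Only those $n$ with $i\mid n$ and $j\mid n+v$ contribute. If there are no such
integers, put $c_{ij}(v)=0$. Otherwise they form a residue class modulo
$\lcm(i,j)$, and we let $J$ be its intersection with $(a,a+L]$.

For $n$ in this class, $\zeta_n=\xi_i(n)\xi_j(n+v)$ is a function of the variables
\[
X(\rho n),\ \ \rho\in\{\tfrac1i,\dots,\tfrac ii\},\qquad\text{and}\qquad
X(\rho(n+v)),\ \ \rho\in\{\tfrac1j,\dots,\tfrac jj\}.
\]
Call the one or two variables with a given $\rho$ a \emph{cluster}, centered at
$\rho n$. Two variables of a cluster are at lag $\rho v$, so the distribution of
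each cluster does not depend on $n$. Let $c$ be the expectation of $\zeta_n$ when
its clusters are made independent. Then $c$ does not depend on $n$, and
$|c|\leq C$. Put $c_{ij}(v)=c/\lcm(i,j)$, so that
$\big|c|J|-Lc_{ij}(v)\big|\leq C$. We may now assume that $L$ is large.

Let $1\leq r\leq L^{1/4}$, and define $\hat\zeta_n$ and $\hat c_n$ in the same way
as $\zeta_n$ and $c$, with $X_r$ in place of $X$. Both assertions of Lemma
\ref{lem-round} and the Cauchy--Schwarz inequality give
\begin{equation}\label{hat}
\|\zeta_n-\hat\zeta_n\|_1+|c-\hat c_n|\leq Cr^{-\lambda}.
\end{equation}
For $n,n'\in J$ the product
$\Pi=(\hat\zeta_n-\hat c_n)(\hat\zeta_{n'}-\hat c_{n'})$ is a function of at most
$4\ell$ variables $X_r(\cdot)$. The number of their joint values, multiplied by
the maximum of $|\Pi|$ over these values, is at most $Cr^B$ for a constant
$B\geq1$ depending only on the parameters.

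Suppose that $|n-n'|\geq\sqrt L$. Distinct fractions $\rho$ differ by at least
$\ell^{-2}$, so the centers of all the clusters of $n$ and $n'$ are at mutual
distances at least $\min(\sqrt L/\ell,\,L^2/\ell^2-L)=\sqrt L/\ell$. Each rounded
cluster is measurable with respect to some $\cF_{kl}$ with $[k,l]$ lying within
$2L^{1/4}$ of its center. These intervals are therefore separated by gaps of at
least $L^{1/4}$. For events $A_1\in\cF_{-\infty,k}$ and $A_2\in\cF_{k+u,\infty}$
we have
\[
|P(A_1\cap A_2)-P(A_1)P(A_2)|\leq\varpi_{q,p}(u)\leq Cu^{-2}.
\]
Splitting off the clusters one at a time, starting from the latest, we see that
the probability of each joint value differs from the product of the clusters'
probabilities by at most $CL^{-1/2}$. Under the product distribution $\Pi$ has
mean zero. Hence $|E\Pi|\leq Cr^BL^{-1/2}$.

For the remaining pairs $(n,n')$, of which there are at most $3L^{3/2}$, we use
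$|E\Pi|\leq Cr^B$. Thus
\[
E\Big(\sum_{n\in J}(\hat\zeta_n-\hat c_n)\Big)^2\leq Cr^BL^{3/2}.
\]
Take $r=[L^{1/(4B)}]$. By \eqref{hat}, the left side of \eqref{lln} is at most
$C(L^{7/8}+Lr^{-\lambda}+1)$, and so $\ve=1/(8B)$ will do.
\end{proof}

\begin{proposition}\label{prop-cov}
The series $D_{ij}=\sum_{v\in\bbZ}c_{ij}(v)$ converge absolutely and define a
nonnegative definite matrix $D$. There is $\alpha>0$ such that for all $L\geq1$
and $a\geq L^2$ the increment $\Delta=M(a+L)-M(a)$ satisfies
\begin{equation}\label{cov}
\|E_a(\Delta\Delta^T)-LD\|_1\leq CL^{1-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Let $a<n\leq n'$ and $b=[(n+n')/2]$. We have
\[
E_b\big(\xi_i(n)\xi_j(n')\big)=E_b\big((\xi_i(n)-E_b\xi_i(n))\,\xi_j(n')\big)
+E_b\xi_i(n)\,E_b\xi_j(n'),
\]
so Lemma \ref{lem-mix} and the Cauchy--Schwarz inequality give
\begin{equation}\label{off}
\|E_a(\xi_i(n)\xi_j(n'))\|_1\leq C(1+|n-n'|)^{-\lambda}.
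\end{equation}
By symmetry this holds for all $n,n'>a$. Taking expectations in \eqref{lln} and
letting $L\to\infty$, we obtain $|c_{ij}(v)|\leq C(1+|v|)^{-\lambda}$.

Now let $S=\Psi(a+L)-\Psi(a)$ and $u=[L^{\ve/2}]$. Expand $S_iS_j$ as a sum of
products $\xi_i(n)\xi_j(n+v)$. For $|v|>u$ use \eqref{off} and the bound on
$c_{ij}(v)$. For $|v|\leq u$ use \eqref{lln}, from whose sum at most $|v|$ terms
are missing. This yields
\[
\|E_a(S_iS_j)-LD_{ij}\|_1\leq C\big(Lu^{1-\lambda}+uL^{1-\ve}+u^2\big).
\]
By \eqref{close} and \eqref{max}, $\|SS^T-\Delta\Delta^T\|_1\leq C\sqrt L$, and
\eqref{cov} follows with $\alpha=\ve(\lambda-1)/2$. Finally, $D$ is a limit of the
nonnegative definite matrices $L^{-1}E\Delta\Delta^T$.
\end{proof}

\section{Strong approximations}\label{sec5}

For a sequence $y=(y_1,y_2,\dots)$ in $\bbR^\ell$ write
$T_ky=(y_k,y_{k+1},\dots)$.

\begin{lemma}[Goldstein \cite{Gol}]\label{lem-couple}
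Let $\nu,\nu'$ be distributions of sequences in $\bbR^\ell$ such that
$T_k\nu-T_k\nu'\to0$ in total variation. Then $\nu$ and $\nu'$ have a coupling
under which the two sequences almost surely agree from some index on.
\end{lemma}

\begin{proof}
Choose $k$ so that the measure $\min(T_k\nu,T_k\nu')$ has at least half the mass
of $\nu$. Draw a tail from this measure and complete it to a whole sequence twice,
using the conditional distributions of $\nu$ and of $\nu'$ given the tail. We
obtain a measure on pairs of sequences that agree from index $k$ on, with
marginals $\nu_1\leq\nu$ and $\nu_1'\leq\nu'$. Since $T_l\nu_1=T_l\nu_1'$ for
$l\geq k$, the remainders $\nu-\nu_1$ and $\nu'-\nu_1'$ again satisfy the
hypothesis, and their common mass is at most half the previous one. Repeat the
construction indefinitely and add up the resulting measures on pairs.
\end{proof}

Fix an integer $A$ with $A\alpha\geq4$ and $A(s/2-1)\geq5$, and let
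$t_k=\sum_{j=1}^kj^{2A}$, $t_0=0$. Let $W$ be a Brownian motion with covariance
matrix $D$, and let $\eta_k$ be centered Gaussian vectors with covariance matrices
$\sigma_k^2I$, where $\sigma_k=k^{A-1}$. We take $W,\eta_1,\eta_2,\dots$
independent of each other and of $\cF$. Set
\[
Y_k=M(t_k)-M(t_{k-1})+\eta_k,\qquad Z_k=W(t_k)-W(t_{k-1})+\eta_k .
\]

\begin{proposition}\label{prop-tv}
For all large $k_0$, the total variation distance between the distributions of
$T_{k_0}Y$ and $T_{k_0}Z$ is at most $C/k_0$.
\end{proposition}

\begin{proof}
Cylinder sets form an algebra generating the Borel $\sigma$-algebra. So it
suffices to prove that for $k_1\geq k_0$ and every Borel function $f$ with
$|f|\leq1$,
\begin{equation}\label{tv}
|Ef(Y_{k_0},\dots,Y_{k_1})-Ef(Z_{k_0},\dots,Z_{k_1})|\leq C\sum_{k\geq k_0}k^{-2}.
\end{equation}
Let $e(a)$ be the expectation of $f$ when the noisy block sums are formed from the
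increments of $M$ up to time $a$ and from those of $W$ after time $a$. The left
side of \eqref{tv} equals $|e(t_{k_1})-e(t_{k_0-1})|$.

Cut the block $(t_{k-1},t_k]$, $k_0\leq k\leq k_1$, into $L=k^A$ intervals
$(a,a+L]$. Since $k_0$ is large, $a\geq t_{k-1}\geq L^2$. Passing from $e(a)$ to
$e(a+L)$ changes only the argument of $f$ with index $k$, where
$\Delta'=W(a+L)-W(a)$ is replaced by $\Delta=M(a+L)-M(a)$. Let $\cH$ be generated
by $\cF_{-\infty,a}$, the $\eta_j$ with $j\neq k$, and the increments of $W$ after
time $a+L$. Integrating out $\eta_k$, we can write
\[
e(a+L)-e(a)=E\big(H(\Delta)-H(\Delta')\big),
\]
where $H$ is an $\cH$-measurable random function on $\bbR^\ell$. It is the
convolution of a function bounded by $1$ with the density of $\eta_k$, so its
derivatives of order $j\leq3$ are bounded by $C\sigma_k^{-j}$. Therefore
\[
\big|H(x)-H(0)-H'(0)x-\tfrac12x^TH''(0)x\big|
\leq C\min\big(|x/\sigma_k|^2,|x/\sigma_k|^3\big)\leq C|x/\sigma_k|^s .
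\]
Given $\cH$, both $\Delta$ and $\Delta'$ have mean zero, and their covariance
matrices are $E_a(\Delta\Delta^T)$ and $LD$. Both have $L^s$ norm at most
$C\sqrt L$, by \eqref{max} in the case of $\Delta$. So \eqref{cov} gives
\[
|e(a+L)-e(a)|\leq C\big(\sigma_k^{-2}L^{1-\alpha}+\sigma_k^{-s}L^{s/2}\big).
\]
The $L$ intervals of the $k$-th block together contribute at most
\[
C\big(k^{2-A\alpha}+k^{s-A(s/2-1)}\big)\leq Ck^{-2},
\]
which proves \eqref{tv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop-tv}, Lemma \ref{lem-couple} applies to the distributions
of $Y$ and $Z$. Extend the probability space in two steps. First draw a sequence
$Z'$ from its conditional distribution given $Y$ under this coupling. Then, given
$Z'$, draw $(G,\eta')$ so that $(G,\eta',Z')$ is distributed as $(W,\eta,Z)$. Then
$G$ is a Brownian motion with covariance matrix $D$ and, almost surely,
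\[
M(t_k)-M(t_{k-1})+\eta_k=G(t_k)-G(t_{k-1})+\eta_k'\quad\text{for all large }k.
\]
Summing these equalities, we find an almost surely finite random variable $N$ such
that $|M([t])-G(t)|\leq N+\Gamma_k$ for all $k$ and $t\in[t_{k-1},t_k]$, where
\[
\Gamma_k=\sum_{j<k}(|\eta_j|+|\eta_j'|)
+\sup_{t_{k-1}\leq t\leq t_k}\big(|M([t])-M(t_{k-1})|+|G(t)-G(t_{k-1})|\big).
\]
The choice of $\sigma_j$, the bound \eqref{max} and Brownian scaling give
$\|\Gamma_k\|_s\leq Ck^A$.

Fix $\theta\in(1/s,1/2)$. Markov's inequality and the Borel--Cantelli lemma,
applied to this bound and to \eqref{close}, show that almost surely
\[
\Gamma_k\ll k^{A+\theta}\qquad\text{and}\qquad\Psi(n)-M(n)\ll n^\theta .
\]
Since $t_{k-1}\sim k^{2A+1}/(2A+1)$, we obtain \eqref{vector} with
$\gamma=(\frac12-\theta)/(2A+1)$. Then \eqref{scalar} follows from \eqref{psi}.
\end{proof}

\end{document}
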